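\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Proviso}{Proviso}

\newcommand{\fo}{\mathrm{FO}}
\newcommand{\lfp}{\mathrm{LFP}}
\newcommand{\bit}{\mathrm{BIT}}
\newcommand{\ac}{\mathrm{AC}^0}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\maj}{\mathrm{MAJ}}

\title{\Large\bf Gurevich's Conjecture for Constant Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{\centering Abstract}
{\em Yuri Gurevich conjectured that no logic captures polynomial time on
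unordered finite structures. We prove the corresponding statement for $\ac$,
under logtime as well as polynomial-time uniformity, from Lutz's hypothesis
that $\np$ does not have p-measure zero. The proof consists of two independent
constructions. The first is unconditional: polynomial-time uniform $\ac$ has a
logic if and only if there is a p-optimal propositional proof system. The
second shows that under Lutz's hypothesis no such proof system exists. This
gives a conditional solution to a problem of Kraj\'{\i}\v{c}ek and Pudl\'ak,
and rules out the Blass--Gurevich logic as a logic for polynomial time.}

\section{Introduction}

On ordered structures, least fixed point logic $(\fo+\lfp)$ captures polynomial
time, and first-order logic with the predicate $\bit$ captures logtime uniform
$\ac$. Chandra and Harel \cite{CH} asked whether polynomial time can be
captured when there is no order, and Gurevich \cite{Gu} conjectured that it
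cannot. This paper concerns three claims that surround the conjecture.
\begin{description}
\item[G1] There is a logic for P-uniform $\ac$ on unordered structures.
\item[G2] The Blass--Gurevich logic, an order-invariant version of
$(\fo+\lfp)$, is a logic for polynomial time.
\item[G3] There is a p-optimal propositional proof system.
\end{description}
All the notions involved are defined in Section~\ref{background}.

Whether G3 holds was asked by Kraj\'{\i}\v{c}ek and Pudl\'ak in 1989
\cite{KP}. Claim G2 goes back to \cite{Gu} and was studied by Nash, Remmel and
Vianu \cite{NRV}. Chen and Flum \cite{CF10,CF12} proved that G2 and G3 are
equivalent, and that both amount to the existence of a certain algorithm for a
bounded halting problem. With such an algorithm one can check that a program
ignores the order of its input, and so one obtains logics for other classes as
well. In particular G3 implies G1.

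Two things have been missing. First, these results only produce logics. They
say nothing about a logic that is built on some other principle. Second,
although G2 and G3 are generally expected to fail, their failure has not, to
our knowledge, been derived from a standard hypothesis. As Chen, M\"uller and
Yokoyama record \cite{CMY}, the halting algorithm had been excluded only under
a strong nonstandard assumption, and only when the exponent of its running
time is computable from the machine in question.

We fill both gaps. In Section~\ref{cable se} we prove that G1 implies G3, so
that the three claims are equivalent. In fact G3 follows from any logic that
lies between logtime uniform $\ac$ and P-uniform $\ac[p]$ for a prime $p$; see
Theorem~\ref{main th}. Thus a logic for $\ac$, however it is built, would yield
a logic for polynomial time. In Section~\ref{measure se} we prove that all
three claims are false under Lutz's {\em measure hypothesis}
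$\mu_{\mathrm p}(\np)\neq0$; see Theorem~\ref{measure th}. This is a much
studied strengthening of $\p\neq\np$ \cite{Lu}, and it holds relative to a
random oracle \cite{KM}. It follows that, under this hypothesis, $\ac$ has no
logic with either kind of uniformity. Some hypothesis is unavoidable at
present, since G1--G3 are true if $\p=\np$.

Our starting point is the refutation of McColm's conjecture by Gurevich,
Immerman and Shelah \cite{GIS}. They store information in gadgets that a given
formula cannot read, and they leave open whether $\fo=(\fo+\lfp)$ over the
$\bit$ structures, that is, whether the two uniform versions of $\ac$ coincide.
We use gadgets that a given circuit cannot read, to study the same two classes
on unordered inputs. We do not settle their question, nor Gurevich's conjecture
for polynomial time. We do show that a positive answer to their question makes
G3 equivalent to the existence of a logic for logtime uniform $\ac$, and that
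such a logic would in any case separate $\np$ from $\conp$
(Section~\ref{logtime se}).

Several ingredients are borrowed. Our gadgets are relatives of the twisted
graphs of \cite{CFI}, and their use rests on Barrington's theorem \cite{Ba} and
on the idea behind Kilian's randomization of branching programs \cite{Ki}.
Certifying ``the input is good or the formula $F$ is satisfiable'' without
revealing which is a device of Feige, Lapidot and Shamir \cite{FLS}. Ilango
\cite{Il} combined it, in cryptography, with the absence of optimal proof
systems. Hashing by small moduli and the passage from symmetric functions to
thresholds come from \cite{DGS,FKPS}.

\section{Background}\label{background}

For descriptive complexity see \cite{Im}, and for resource-bounded measure see
\cite{Lu}.

\begin{Proviso}
All structures are finite and relational. A {\em machine\/} is a
nondeterministic Turing machine; unless an input is mentioned, it is started on
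the empty input. Logarithms are to base 2. The {\em weight\/} $|z|$ of a binary
word $z$ is its number of ones.
\end{Proviso}

An {\em $r$-circuit\/} has NOT gates and, with unbounded fan-in, AND gates, OR
gates and gates that test divisibility by $r$. Families of constant depth and
polynomial size form the class $\ac[r]$, and $\ac=\ac[1]$. Constants and
negated inputs are free. Hence size and depth do not grow under a
{\em projection}, that is, when each input is replaced by a function of at most
one new variable.

A circuit for structures of size $N$ has one input for each atomic fact about
the universe $\{0,\dots,N-1\}$. A {\em P-uniform $\ac[r]$ program\/} consists
of a vocabulary, a deterministic algorithm, and numbers $k,d$. Its circuit for
size $N$ is the output of the algorithm on $1^N$, provided this appears within
$(N+2)^k$ steps and is an $r$-circuit of depth at most $d$ for that size.
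Otherwise it is the constant $0$.

Following \cite{BIS}, a {\em logtime uniform $\ac$ program\/} is an
$(\fo+\bit)$ sentence: a first-order sentence that may use $\leq$ and $\bit$ on
$\{0,\dots,N-1\}$. Addition and multiplication are definable from these
predicates. Such a sentence can be effectively converted to a P-uniform
program. A {\em polynomial-time program\/} is a deterministic algorithm with a
polynomial clock.

A circuit or program is {\em invariant\/} if it gives the same answer on
isomorphic structures.

\begin{Definition}
A {\em logic\/} for one of these classes is a recursively enumerable set of
invariant programs of the class, such that every invariant program of the class
is equivalent to a member.
\end{Definition}

This is Gurevich's notion \cite{Gu}. He asks for a decidable set of sentences
and a computable translation of sentences into invariant programs, and we have
kept only the range of the translation.

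The sentences of the {\em Blass--Gurevich logic\/} are those of $(\fo+\lfp)$
with an extra order symbol. A structure satisfies $\varphi$ if $\varphi$ holds
in it under some order, and $\varphi$ is independent of the order on all
structures of at most that size. Claim G2 says that some algorithm decides this
satisfaction relation, in polynomial time for each fixed $\varphi$. A
{\em proof system\/} is a polynomial-time function onto the set of
propositional tautologies. It is {\em p-optimal\/} if the proofs of every other
system can be translated into it in polynomial time.

\begin{Fact}[\cite{KP,CF10,CF12}]\label{cf fa}
Each of G2 and G3 is equivalent to the following. Some algorithm decides, given
a machine $M$ and a number $t\geq2$, whether $M$ accepts within $t$ steps, and
does so in time $t^{f(M)}$ for some function $f$, not necessarily computable.
\end{Fact}

We use a one-sided form of this statement.

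\begin{Definition}
A {\em certifier\/} is a deterministic algorithm $\mathcal A$ such that, for
every machine $M$:
\begin{enumerate}
\item If $\mathcal A(M,t)$ halts, then $M$ does not accept within $t$ steps.
\item If $M$ never accepts, then there is a $k$ such that $\mathcal A(M,t)$
halts within $t^k$ steps for all $t\geq2$.
\end{enumerate}
\end{Definition}

The algorithm of Fact~\ref{cf fa} clearly gives a certifier. Conversely, run a
certifier in parallel with a search for a shortest accepting run of $M$. If
there is such a run, the time needed to find it does not depend on $t$. So
{\em G2 and G3 hold if and only if there is a certifier.}

Let $\maj_m(x)=1$ iff the word $x\in\{0,1\}^m$ has weight greater than $m/2$.
Call $r$ {\em admissible\/} if from $d$ and $k$ one can compute an $m_0$ such
that, for all $m\geq m_0$, no $r$-circuit of depth $d$ and size $m^k$ computes
$\maj_m$.

\begin{Fact}[\cite{Ra,Sm}]
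The number $1$ and all primes are admissible.
\end{Fact}

\begin{Fact}[\cite{Ba}]\label{barrington fa}
There is an integer $b\geq3$ with the following property. For every $m\geq2$
and every $5$-cycle $\sigma\in S_5$ there are permutations
$\gamma_1(x),\dots,\gamma_{m^b}(x)\in S_5$, each depending on one bit of
$x\in\{0,1\}^m$, whose composite is $\sigma$ if $\maj_m(x)=1$ and the identity
otherwise.
\end{Fact}

We fix $b$ and write $n=m^b$ throughout Sections~\ref{background}
and~\ref{cable se}. A {\em formula of order $n$\/} is a list of $n$ clauses,
repetitions allowed, in the variables $X_1,\dots,X_n$. The next fact is the
Cook--Levin tableau, which has $O(m^2)$ variables and clauses for a fixed
machine; cf.\ \cite{Im}.

\begin{Fact}\label{cook fa}
From a machine $M$ one can compute a number $m_M$ and a description of formulas
$F_{M,m}$ of order $n$, for $m\geq m_M$, as follows. $F_{M,m}$ uses only the
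first $\lfloor n/2\rfloor$ variables, and it is satisfiable iff $M$ accepts
within $m$ steps. Whether a given literal occurs in a given clause is described
by first-order formulas over $(\{0,\dots,n\},\leq,\bit)$, and also by an
algorithm running in time polynomial in $\log m$.
\end{Fact}

We need the recursion theorem in the following form.

\begin{Fact}\label{recursion fa}
For every machine $Q$ with two inputs there are machines $M_1,M_2,\dots$ such
that $M_i$ is computable in time polynomial in $i$, and $M_i$ first writes down
the pair $(M_i,i)$, in time polynomial in $i$, and then runs $Q$ on it.
\end{Fact}

Finally, identify a language with its characteristic sequence, where strings
are listed by length and then lexicographically. A {\em martingale\/} is a
function $\delta$ from binary words to nonnegative rationals with
$2\delta(w)=\delta(w0)+\delta(w1)$. It describes the capital of a gambler who
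bets at fair odds on the membership of successive strings. It {\em succeeds\/}
on a language if it is unbounded on the prefixes of that language. A language
is {\em p-random\/} if no martingale computable in time polynomial in the
length of $w$ succeeds on it. The measure hypothesis says that no single such
martingale succeeds on all languages in $\np$.

\begin{Fact}[\cite{ATZ,JL}]\label{random fa}
The measure hypothesis holds iff $\np$ contains a p-random language.
\end{Fact}

\section{The Combinatorial Construction}\label{cable se}

Our first main result extracts a certifier from an arbitrary logic.

\begin{Theorem}\label{main th}
Let $r$ be admissible. Suppose that $\Pi$ is a recursively enumerable set of
invariant P-uniform $\ac[r]$ programs, and that every invariant $(\fo+\bit)$
sentence is equivalent to a member of $\Pi$. Then there is a certifier, and so
there is a p-optimal proof system.
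\end{Theorem}

Here is the plan. A constant-depth circuit can tell a very small subset of an
unordered set from a very large one. It cannot do so while being invariant on
subsets of all sizes, for then it would compute majority. We equip the subset
with a witness to the statement ``this set is very small or very large, or else
$F$ is satisfiable.'' A circuit can check the witness, but cannot see which
alternative it supports. If $F$ is unsatisfiable, intermediate sizes never
occur, and telling small from large is an invariant query. If $F$ is
satisfiable, all sizes occur, and no invariant circuit tells small from large.
So an invariant circuit that does tell them apart is a refutation of $F$.

We build the structures in Section~\ref{systems se}, treat the two cases in
Sections~\ref{unsat se} and~\ref{sat se}, and finish in Section~\ref{proof se}.

\subsection{Cables and Systems}\label{systems se}

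\begin{Definition}
A {\em cable\/} of width $w$ consists of layers $0,\dots,n$ of $w$
{\em tokens\/} each, and a perfect matching between every two consecutive
layers. The tokens of layer $0$ are numbered $1,\dots,w$, and some tokens of
layer $n$ are {\em marked}. The matchings form $w$ disjoint paths; the one that
starts at token number $i$ is {\em strand\/} $i$. The {\em value\/} of the
cable is the word $z\in\{0,1\}^w$ with $z_i=1$ iff strand $i$ ends in a marked
token.
\end{Definition}

Isomorphisms of cables preserve layers, matchings, numbers and marks. Two
cables are isomorphic iff they have the same value, and then the isomorphism is
unique.

The {\em standard tokens\/} are the pairs $(l,i)$ with $0\leq l\leq n$ and
$1\leq i\leq w$, where $(0,i)$ has number $i$. The {\em straight\/} cable of
value $z$ matches $(l-1,i)$ with $(l,i)$, and marks $(n,i)$ iff $z_i=1$. We
denote this cable also by $z$.

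\begin{Lemma}\label{twist le}
Suppose that $z=10000$ and $z'=01000$, or that $z,z'\in\{0,1\}^n$ differ by
exchanging a one and a zero. Then there are cables $K(x)$ on the standard
tokens, for $x\in\{0,1\}^m$, such that the marks do not depend on $x$, each
matching depends on one bit of $x$, and the value is $z'$ if $\maj_m(x)=1$ and
$z$ otherwise.
\end{Lemma}

\begin{proof}
In the second case, since $n\geq8$, three of the unchanged positions carry the
same letter. Take these and the two exchanged positions. In either case we have
five positions on which each of $z,z'$ has a single exceptional letter, at
different places. So $z'=z\circ\sigma$ for a $5$-cycle $\sigma$ of these
positions. Start with the straight cable $z$, and replace its $l$th matching on
these five positions by the permutation $\gamma_l(x)$ of
Fact~\ref{barrington fa}.
\end{proof}

Let $F$ be a formula of order $n$ and $K$ a cable of width $n$. We define an
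undirected graph $H(F,K)$. Its nodes are two {\em terminals}, the
{\em junctions\/} $(c,v)$ for $1\leq c\leq n$ and $0\leq v\leq n$, and the
{\em copies\/} $(c,v,a)$ for $1\leq c,v\leq n$ and tokens $a$ of $K$. Its edges
are as follows.
\begin{itemize}
\item The first terminal is joined to every $(c,0)$, and the second to every
$(c,n)$.
\item $(c,v,a)$ is joined to $(c,v,a')$ if $a$ and $a'$ are matched.
\item $(c,v-1)$ is joined to $(c,v,a)$ if $a$ is token number $v$ of layer $0$.
\item Let $a$ be in layer $n$, and let $\epsilon=1$ if $a$ is marked and
$\epsilon=0$ if not. Then $(c,v,a)$ is joined to $(c,v)$ unless the setting
$X_v=\epsilon$ satisfies clause $c$.
\end{itemize}

\begin{Lemma}\label{network le}
The terminals of $H(F,K)$ are connected iff the value of $K$ falsifies $F$.
\end{Lemma}

\begin{proof}
Let $z$ be the value. A simple path between the terminals uses a single $c$,
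and it passes from $(c,v-1)$ to $(c,v)$ through the copies $(c,v,a)$, for each
$v$. It can enter these copies only on strand $v$. It can leave at the end of
that strand iff $X_v=z_v$ does not satisfy clause $c$. So a path exists iff
some clause is satisfied by no variable.
\end{proof}

Let $E$ be the formula of order $n$ with clauses $\neg X_v\vee X_{v+1}$ for
$m<v<n$, filled up with repetitions of $\neg X_n\vee X_{m+1}$. It says that
$X_{m+1}=\dots=X_n$. Its satisfying assignments have weight at most $m$ or at
least $n-m$.

\begin{Definition}
Let $F$ be a formula of order $n$. An {\em $F$-system\/} consists of the
following.
\begin{enumerate}
\item An index set $\{0,\dots,n\}$ with its own order and $\bit$ relation.
\item Two cables $W$ and $D$ of width $n$.
\item The nodes of a graph $H$ made of two halves. The first half is $H(F,W)$,
with terminals $s_0,s_1$. The second is $H(E,D)$, with terminals $s_1,s_2$. The
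halves share only $s_1$.
\item A cable of width $5$ at every node of $H$, and for every edge of $H$ an
isomorphism between the cables at its ends.
\item A set of {\em painted\/} tokens, which consists of strand $1$ at $s_0$
and strand $1$ at $s_2$. The former must end in a marked token and the latter
in an unmarked one.
\end{enumerate}
\end{Definition}

We regard systems as structures of one fixed vocabulary. The elements are the
indices, the tokens and the nodes. Unary relations give the kind of each
element, the marks and the paint. Binary relations give the matchings, the
isomorphisms in (4), the coordinates of each junction and copy, and the layer,
number and node of each token that has one. The size $N$ of a system depends
only on $n$, and $N=O(n^5)$.

\begin{Lemma}\label{sound le}
In every $F$-system, the value of $W$ satisfies $F$ or the value of $D$
satisfies $E$.
\end{Lemma}

\begin{proof}
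By (4), connected nodes carry cables of the same value. By (5), $s_0$ and $s_2$
do not. So the terminals of one of the halves are not connected, and
Lemma~\ref{network le} applies.
\end{proof}

A {\em cut\/} is a union $Z$ of components of $H$ with $s_0\in Z$ and
$s_2\notin Z$. Given cables $W,D$ on the standard tokens and a cut $Z$, we get
an $F$-system $A(W,D,Z)$ by putting the straight cable $10000$ at the nodes in
$Z$ and the straight cable $01000$ at all other nodes. All these systems have
the same universe. We number it by kind, and lexicographically within each
kind.

Suppose that $z$ satisfies $E$ and $D$ is the straight cable $z$. By
Lemma~\ref{network le}, the component of $s_2$ lies in the second half and
omits $s_1$. Let $Z_z$ be its complement. This set contains the whole first
half, and it is a cut whatever $W$ is. Let $y_0\in\{0,1\}^n$ consist of
$\lfloor n/2\rfloor$ ones followed by zeros, and put
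\[ T_z=A(y_0,z,Z_z). \]

\begin{Definition}
A circuit for structures of size $N$ {\em passes the test for $F$\/} if it
accepts $T_z$ for the words $z=1^u0^{n-u}$, $0\leq u\leq m$, and rejects $T_z$
for $z=0^m1^{n-m}$.
\end{Definition}

Given $F$ and the circuit, the test can be carried out in polynomial time.

\subsection{The Unsatisfiable Case: An Invariant Sentence}\label{unsat se}

We increase the numbers $m_M$, if necessary, so that $m\geq m_M$ implies
$m\geq 2$ and
\begin{equation}\label{large eq}
m^2\log N+2<n-m.
\end{equation}
This is possible because $n\geq m^3$ and $\log N=O(\log m)$.

\begin{Lemma}\label{sentence le}
If the machine $M$ never accepts, then there is an invariant $(\fo+\bit)$
sentence that passes the test for $F_{M,m}$ for all $m\geq m_M$.
\end{Lemma}

\begin{proof}
There is a first-order sentence $\theta$ in the vocabulary of systems which
says that the structure is an $F_{M,m}$-system for some $m\geq m_M$. Indeed,
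the $\bit$ relation of the index set is characterized by the rule for adding
one. From it we define $m$, the formulas $E$ and $F_{M,m}$
(Fact~\ref{cook fa}), and then the edges of $H$. The remaining conditions say
that there is exactly one node for each choice of coordinates, that certain
relations are functions, bijections or isomorphisms, and that the paint starts
at the right tokens, follows the matchings and ends correctly. The sentence
$\theta$ does not use the numbering of the universe, so it is invariant.

Let $U$ and $U'$ be the sets of marked and unmarked tokens in the last layer of
$D$. They are sets of numbers below $N$. Say that $q\geq1$ {\em separates\/} a
set if its elements are pairwise incongruent modulo $q$. Let $\chi$ be the
$(\fo+\bit)$ sentence
\[ \mbox{``there is a $q$ that separates $U$, while no $q'\leq q$ separates
$U'$.''} \]
A set of at least $n-m$ numbers is separated by no $q<n-m$. On the other hand,
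suppose that a set of at most $m$ numbers below $N$ is separated by none of
$1,\dots,q$. Then $\mathrm{lcm}(1,\dots,q)$, which is at least $2^{q-1}$,
divides the product of its differences, and so $q\leq m^2\log N+1$. By
(\ref{large eq}), every such set is separated by some number below $n-m$.
Therefore, however the universe is numbered, $\chi$ is true if $U$ has at most
$m$ elements and false if $U'$ has at most $m$ elements.

Since $M$ never accepts, every $F_{M,m}$ is unsatisfiable. By
Lemma~\ref{sound le}, one of these two cases occurs in every model of $\theta$.
Hence $\theta\wedge\chi$ is invariant, and it passes the tests.
\end{proof}

\subsection{The Satisfiable Case: Moving the Cut}\label{sat se}

\begin{Lemma}\label{test le}
Let $C$ be an invariant $r$-circuit of depth $d$ and size $S\geq1$ that passes
the test for $F$. Suppose that $F$ has a satisfying assignment of weight
$\lfloor n/2\rfloor$. Then $\maj_m$ has an $r$-circuit of depth at most $d+2$
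and size at most $3mS$.
\end{Lemma}

\begin{proof}
Assume that there is no such circuit. Then the following principle holds.
\begin{quote}
$(*)$ Let $B(x)$, $x\in\{0,1\}^m$, be structures of size $N$ in which each
atomic fact depends on at most one bit of $x$. If $B(x)\cong B_0$ whenever
$\maj_m(x)=0$, and $B(x)\cong B_1$ whenever $\maj_m(x)=1$, then
$C(B_0)=C(B_1)$.
\end{quote}
For otherwise, by invariance, a projection of $C$ computes $\maj_m$ or its
negation.

Fix a satisfying assignment $y_1$ of $F$ of weight $\lfloor n/2\rfloor$. When
$W$ is the straight cable $y_1$, the component $Y$ of $s_0$ lies in the first
half and omits $s_1$. So $Y$ is a cut whatever $D$ is.

\medskip\noindent
{\em Step 1. If $z$ satisfies $E$, then $C(T_z)=C(A(y_1,z,Z_z))$.}

Since $y_0$ and $y_1$ have the same weight, it suffices to compare $A(y,z,Z_z)$
and $A(y',z,Z_z)$ when $y$ and $y'$ differ by one exchange. Take $K(x)$ for
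$y,y'$ from Lemma~\ref{twist le}, and let $B(x)=A(K(x),z,Z_z)$. The only atomic
facts that vary with $x$ are the matchings of $W$, and the isomorphisms along
the edges of $H$ that copy these matchings. Each depends on one bit.

The isomorphism of $K(x)$ with the straight cable of the same value induces an
isomorphism of the corresponding graphs $H$. It is the identity on the second
half, so it preserves $Z_z$, and so it extends to the cables at the nodes. Thus
$B(x)$ is isomorphic to $A(y,z,Z_z)$ or to $A(y',z,Z_z)$, according to
$\maj_m(x)$. Apply $(*)$.

\medskip\noindent
{\em Step 2. If $z$ satisfies $E$, then $C(A(y_1,z,Z_z))=C(A(y_1,z,Y))$.}

We have $Y\subseteq Z_z$. The difference $Z_z-Y$ is a union of components, and
it contains neither $s_0$ nor $s_2$. Take $K(x)$ for $10000,01000$ from
Lemma~\ref{twist le}. Obtain $B(x)$ from $A(y_1,z,Z_z)$ by putting $K(x)$ at
every node of $Z_z-Y$. Adjacent nodes still carry identical cables, so the
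isomorphisms along the edges remain the identity on standard tokens. Only the
matchings of the new cables vary with $x$.

Now map the cable at each node to the straight cable of the same value. These
maps commute with the isomorphisms along the edges, because isomorphisms of
cables are unique. Thus $B(x)$ is isomorphic to $A(y_1,z,Z_z)$ or to
$A(y_1,z,Y)$, according to $\maj_m(x)$. Apply $(*)$.

\medskip\noindent
{\em Step 3. There is a function $f$ with $C(A(y_1,z,Y))=f(|z|)$ for all
$z\in\{0,1\}^n$.}

If $z$ and $z'$ differ by one exchange, take $K(x)$ for $z,z'$ and let
$B(x)=A(y_1,K(x),Y)$. Argue as in Step 1. This time the induced isomorphism is
the identity on the first half, so it preserves $Y$.

\medskip
Since $C$ passes the test, the three steps give $f(0)=\dots=f(m)=1$ and
$f(n-m)=0$. Let $u$ be least with $f(u)=0$, so that $m<u\leq n-m$. For each
integer $h$ with $m/2<h\leq m$, let
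\[ z_h(x)=x\,1^{u-h}\,0^{n-m-u+h}. \]
This word has length $n$ and weight $|x|+u-h$. If $|x|>m/2$, then one of the
words $z_h(x)$ has weight $u$. If $|x|\leq m/2$, then all have weight below
$u$. Hence
\[ \maj_m(x)\;=\;\neg\bigwedge_h C\bigl(A(y_1,z_h(x),Y)\bigr). \]
Each atomic fact of $A(y_1,z,Y)$ depends on at most one bit of $z$: the facts
that vary are the marks of $D$, and the isomorphisms along edges determined by
a single mark. So the right side is a circuit of depth at most $d+2$ and size
at most $mS+2$, contrary to our assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{main th}}\label{proof se}

Consider the members $\pi$ of $\Pi$ in the vocabulary of systems. The circuit
of $\pi$ for size $N$ has depth at most $d$ and size at most $S=(N+2)^k$, where
$d$ and $k$ are part of $\pi$. Thus $3mS$ is bounded by a known power of $m$.
Since $r$ is admissible, we can compute a number $m(\pi,M)\geq m_M$ from which
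on the conclusion of Lemma~\ref{test le} is false. The formula $F_{M,m}$ uses
at most half of the variables. So if it is satisfiable, it has a satisfying
assignment of weight $\lfloor n/2\rfloor$. We conclude:
\begin{quote}
$(\dagger)$ If $m\geq m(\pi,M)$ and $\pi$ passes the test for $F_{M,m}$, then
$M$ does not accept within $m$ steps.
\end{quote}

On input $(M,t)$, the algorithm $\mathcal A$ enumerates these programs $\pi$.
For each it starts a process that carries out the test for $F_{M,m}$ with
$m=\max(t,m(\pi,M))$. The processes are dovetailed, and $\mathcal A$ halts as
soon as some test is passed. By $(\dagger)$, $\mathcal A$ has the first
property of a certifier.

Suppose that $M$ never accepts. Some $\pi\in\Pi$ is equivalent to the sentence
of Lemma~\ref{sentence le}. The process of this $\pi$ succeeds for every $t$,
in time polynomial in $t$. Its place in the enumeration does not depend on $t$,
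so $\mathcal A(M,t)$ also halts in time polynomial in $t$. \qed

\begin{Corollary}\label{equiv co}
Let $r$ be $1$ or a prime. P-uniform $\ac[r]$ has a logic iff there is a
p-optimal proof system. In particular G1, G2 and G3 are equivalent. If $\ac$
has a logic under either kind of uniformity, then so does polynomial time.
\end{Corollary}

\begin{proof}
Given Theorem~\ref{main th}, we only need to get logics from a certifier
$\mathcal A$. This is the known direction \cite{NRV,CF12}. For a program $\pi$,
let $M_\pi$ be the machine that guesses two structures and an isomorphism
between them, and accepts if $\pi$ distinguishes them. We can compute a $c$
such that, if $\pi$ is not invariant at size $N$, then $M_\pi$ accepts within
$(N+2)^c$ steps.

Let $\pi_k$ behave like $\pi$ at size $N$ if $\mathcal A(M_\pi,(N+2)^c)$ halts
within $(N+2)^k$ steps, and reject all structures of size $N$ otherwise. Every
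$\pi_k$ is invariant. If $\pi$ is invariant, then $\pi_k$ is equivalent to
$\pi$ for large $k$. The construction applies to P-uniform $\ac[r]$ programs
and to polynomial-time programs alike.
\end{proof}

\subsection{Logtime Uniformity and an Open Problem}\label{logtime se}

If $\p=\np$, then P-uniform $\ac$ has a logic. Logtime uniform $\ac$ behaves in
the opposite way.

\begin{Theorem}\label{conp th}
If logtime uniform $\ac$ has a logic, then $\np\neq\conp$.
\end{Theorem}

\begin{proof}
Let $\Pi$ be the logic. For fixed $M$, the atomic facts of the structures $T_z$
in the test for $F_{M,m}$ can be computed in time polynomial in $\log m$. The
only point to check is membership in $Z_z$. A junction $(c,v)$ of the second
half is connected to $s_2$ iff no setting $X_{v'}=z_{v'}$ with $v'>v$ satisfies
clause $c$ of $E$. A copy $(c,v,(l,i))$ is connected to $s_2$ iff $(c,v)$ is,
and $X_v=z_i$ does not satisfy that clause. Both conditions are easy to decide,
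since the clause has two literals.

The quantifiers of a sentence $\pi\in\Pi$ range over numbers of $O(\log m)$
bits. So the set of $m$, written in binary, for which $\pi$ passes the test for
$F_{M,m}$ lies in the polynomial hierarchy, effectively in $\pi$ and $M$.
Suppose that $\np=\conp$. Removing one quantifier block at a time, we can
compute a nondeterministic polynomial-time algorithm $P_{\pi,M}$ for this set.

Apply Fact~\ref{recursion fa} to the following $Q$. On input $(M,i)$, guess
$j\geq i$. Spend at most $j$ steps to find some $\pi\in\Pi$ and to compute
$P_{\pi,M}$ and $m(\pi,M)$. Check that $2^j\geq m(\pi,M)$. Run $P_{\pi,M}$ on
$2^j$ for at most $2^{\sqrt j}$ steps, and accept if it accepts.

An accepting run of $M_i$ that guesses $j$ has length at most $2^{c\sqrt j}$,
with $c$ independent of $i$ and $j$. Fix $i\geq c^2$. Then such a run has
length at most $2^j$, which contradicts $(\dagger)$. So $M_i$ never accepts. By
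Lemma~\ref{sentence le}, some $\pi\in\Pi$ passes the tests for $F_{M_i,m}$ for
all large $m$. For large $j$ the time limits in $Q$ suffice to discover this,
and $M_i$ accepts after all.
\end{proof}

The question left open in \cite{GIS} is whether $\fo=(\fo+\lfp)$ over the
structures $B_N=(\{0,\dots,N-1\},\leq,\bit)$.

\begin{Corollary}
If $\fo=(\fo+\lfp)$ over the structures $B_N$, then logtime uniform $\ac$ has a
logic iff there is a p-optimal proof system.
\end{Corollary}

\begin{proof}
One direction is Theorem~\ref{main th}. For the other, let $\mathcal A$ be a
certifier. The relation ``deterministic algorithm number $e$ halts on input $a$
within $N$ steps'' on $B_N$ is computable in polynomial time. So it is
definable in $(\fo+\lfp)$, and hence by a first-order formula $\eta(e,a)$.

For an $(\fo+\bit)$ sentence $\pi$, take $M_\pi$ and $c$ as in
Corollary~\ref{equiv co}, and let algorithm number $e_\pi$ run
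$\mathcal A(M_\pi,(a+2)^c)$ on input $a$. For $k,N\geq2$ the structure
$B_{N^k}$ is definable on the $k$-tuples of $B_N$ \cite{Im}. Hence we can
compute an $(\fo+\bit)$ sentence $\pi_k$ which says that $\pi$ holds and,
unless $N=1$, that $e_\pi<N^k$ and $B_{N^k}\models\eta(e_\pi,N)$. As before,
the sentences $\pi_k$ form a logic.
\end{proof}

Our argument stops as soon as circuits can count.

\begin{Question}
Does a logic for uniform $\mathrm{TC}^0$, or for logarithmic space, imply the
existence of a p-optimal proof system?
\end{Question}

\section{The Measure-Theoretic Construction}\label{measure se}

This section does not depend on the previous one, except for its last
corollary. We prove:

\begin{Theorem}\label{measure th}
If $\np$ does not have p-measure zero, then there is no certifier. Hence there
is no p-optimal proof system, and the Blass--Gurevich logic is not a logic for
polynomial time.
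\end{Theorem}

The difficulty is that we do not know the exponent $k$ in the running time of
the certifier. So we build machines that watch the certifier run on themselves,
and try all $k$. As long as the certifier keeps within exponent $k$, the
machine looks for a rare event in a random $\np$ language, and accepts if it
finds one. If the machine never accepted, then for some $k$ it would look
forever, and the event would occur. So it accepts. Since the certifier makes no
mistakes, it must exceed exponent $k$ immediately after the event. This lets a
gambler locate the event without deciding the language.

\subsection{The Machines}

Suppose that $\mathcal A$ is a certifier, and let $R\in\np$ be p-random
(Fact~\ref{random fa}). For $j\geq1$ put $t_j=2^{j!}$, so that
$t_{j+1}=t_j^{\,j+1}$.

A {\em triple\/} is a tuple $(i,k,j)$ of positive integers with $j\geq(i+k)^2$.
Its {\em block\/} consists of the $i+k$ strings of length $t_j$ of the form
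\[ 0^i\,1\,0^k\,1\,0^l\,1\,0\cdots0,\qquad 1\leq l\leq i+k. \]
The triple is {\em full\/} if its block is contained in $R$.

Apply Fact~\ref{recursion fa} to the following $Q$. On input $(M,i)$, guess $k$
and $j$ such that $(i,k,j)$ is a triple. Check that $\mathcal A(M,t_h)$ halts
within $t_h^{\,k}$ steps for every $h\leq j$. Guess and verify witnesses that
all strings of the block are in $R$. If all this succeeds, accept. We obtain
machines $M_1,M_2,\dots$.

\begin{Definition}
A triple $(i,k,j)$ is {\em open\/} if $\mathcal A(M_i,t_h)$ halts within
$t_h^{\,k}$ steps for every $h\leq j$. It is {\em last\/} if it is open and
$(i,k,j+1)$ is not.
\end{Definition}

Thus $M_i$ accepts iff some triple $(i,k,j)$ is open and full. For each pair
$(i,k)$ there is at most one last triple.

\begin{Lemma}\label{accept le}
For every $i$ there is a triple $(i,k,j)$ that is open and full.
\end{Lemma}

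\begin{proof}
Otherwise $M_i$ never accepts. By the second property of a certifier, there is
a $k$ such that all triples $(i,k,j)$ are open. None of them is full. Their
blocks have the same size $i+k$, and they lie at different lengths.

On each of these blocks in turn, let the gambler divide his capital equally
among the $2^{i+k}-1$ membership patterns other than the full one. On other
strings he does not bet. This is a polynomial-time martingale. Along $R$, each
block multiplies the capital by $2^{i+k}/(2^{i+k}-1)$. So the martingale
succeeds on $R$, which is impossible.
\end{proof}

\begin{Lemma}\label{last le}
For all large $i$, every triple $(i,k,j)$ that is open and full is last.
\end{Lemma}

\begin{proof}
Consider an accepting run of $M_i$ that guesses $k$ and $j$. It writes down
$(M_i,i)$, simulates $\mathcal A$ a total of $j$ times for at most $t_j^{\,k}$
steps each, and verifies $i+k$ witnesses for strings of length $t_j$. Since
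$i+k\leq j\leq t_j$, it has length at most $t_j^{\,ck}$ for a constant $c$ that
does not depend on $i,k,j$.

If $i\geq c$, then $ck\leq(i+k)^2\leq j$. So $M_i$ accepts within $t_{j+1}$
steps. By the first property of a certifier, $\mathcal A(M_i,t_{j+1})$ does not
halt. Hence $(i,k,j+1)$ is not open.
\end{proof}

\subsection{Proof of Theorem~\ref{measure th}}

For $i,k\geq1$ define a martingale $\delta_{i,k}$ with initial capital $1$. If
there is a last triple $(i,k,j)$, then at each string of its block
$\delta_{i,k}$ stakes everything on membership. It makes no other bets. Put
\[ \delta\;=\;\sum_{i,k\geq1}(2/3)^{i+k}\,\delta_{i,k}
        \;=\;4+\sum_{i,k\geq1}(2/3)^{i+k}\,(\delta_{i,k}-1). \]

We check that $\delta$ is a polynomial-time martingale. A word $w$ of length
$L$ describes only strings of length at most $\log L$. So $\delta_{i,k}(w)=1$
unless there is a last triple $(i,k,j)$ with $t_j\leq\log L$. At most
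$(\log L)^3$ triples satisfy this inequality. To decide whether one of them is
last, we simulate $\mathcal A$ a total of $j+1$ times, each time for at most
\[ t_{j+1}^{\,k}\;\leq\;t_j^{\,j(j+1)}\;\leq\;2^{2(\log t_j)^3}\;=\;O(L) \]
steps. No knowledge of $R$ is needed for this. So the second sum has few
nonzero terms, and $\delta(w)$ can be computed exactly in time polynomial in
$L$.

By Lemmas~\ref{accept le} and~\ref{last le}, for every large $i$ there is a
triple $(i,k,j)$ that is both last and full. Along $R$, the martingale
$\delta_{i,k}$ wins all of its $i+k$ bets, and from then on
$\delta\geq(4/3)^{i+k}$. As $i$ is arbitrarily large, $\delta$ succeeds on $R$.
This contradicts the p-randomness of $R$, so there is no certifier. The
remaining statements follow from Fact~\ref{cf fa}. \qed

\medskip
Theorems~\ref{main th}, \ref{conp th} and~\ref{measure th} together give
Gurevich's conjecture for constant depth in the following form.

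\begin{Corollary}
If $\np$ does not have p-measure zero, then there is no logic for logtime
uniform $\ac$, for P-uniform $\ac$, or for P-uniform $\ac[p]$ with $p$ prime.
For logtime uniform $\ac$ the same conclusion also follows from $\np=\conp$.
\end{Corollary}

\end{document}
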